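\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[all]{xy}

\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Mnd}{\mathbf{Mnd}_\Phi(\K)}
\newcommand{\Law}{\mathbf{Law}_\Phi(\K)}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\Alg}{\mathbf{Alg}}
\newcommand{\Rep}{\mathbf{Rep}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\mnd}{\mathbf{mnd}}
\newcommand{\thy}{\mathbf{th}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{axiom}{Axiom}
\renewcommand{\theaxiom}{\Alph{axiom}}
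\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Lawvere theories and monads as reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lack and Rosick\'y proved that, on a locally $\Phi$-presentable enriched
category, $\Phi$-accessible monads are equivalent to Lawvere
$\Phi$-theories, with algebras corresponding to models. We give a short
proof which uses no monadicity theorem and no nerve theorem. Monads and
theories form reflective subcategories of a single category, and the two
reflections invert the same arrows; so the two subcategories coincide.
\end{abstract}

The notion of ring can be turned into a mathematical object in two ways. We
can record the integer polynomials in finitely many non-commuting variables,
together with the way they are substituted into one another: this is a
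Lawvere theory. Or we can record the free ring on every set: this is a
finitary monad. By the work of Lawvere \cite{Lawvere} and Linton
\cite{Linton-equational}, the two methods give equivalent results for every
kind of finitary algebraic structure.

Power \cite{Power} extended this equivalence to enriched categories, and
Nishizawa and Power \cite{NP} to structure borne by the objects of any
locally finitely presentable enriched category. Lack and Rosick\'y \cite{LR}
then allowed the finite limits to be replaced by a class $\Phi$ of weighted
limits. Their theorem says that, for a locally $\Phi$-presentable
$\V$-category $\K$, there is an equivalence
$$\Mnd\simeq\Law$$
between the monads on $\K$ which preserve $\Phi$-flat colimits and the
Lawvere $\Phi$-theories in $\K$, and that the algebras for a monad are the
models of its theory. We shall prove this in the same generality. Let $\RR$
be the category whose objects are the right adjoints into $\K$ whose induced
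monad preserves $\Phi$-flat colimits, and whose arrows are the functors over
$\K$. There are three steps.

\paragraph{Monads form a reflective subcategory of $\RR\op$, up to duality.}
More precisely, taking algebras embeds $\Mnd\op$ reflectively in $\RR$. This
is the universal property of the Eilenberg--Moore category.

\paragraph{So do theories.}
Taking models embeds $\Law\op$ reflectively in $\RR$. Once free models have
been constructed, this comes down to exchanging the two variables of a
functor.

\paragraph{The two reflections invert the same arrows.}
An arrow of $\RR$ induces a morphism of monads and a morphism of theories,
and the second is just the restriction of the first to the arities. Every
object of $\K$ is a $\Phi$-flat colimit of arities, so one is invertible if
and only if the other is.

\bigskip

A reflective subcategory is determined by the arrows which its reflection
inverts. Thus the two subcategories are the same, and this one fact contains
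the equivalence, the agreement of algebras with models, and the naturality
of both.

The first two steps are structure--semantics adjunctions, and are not new.
For monads see \cite{Dubuc,Street}. For theories the idea is Lawvere's and
Linton's \cite{Lawvere,Linton-outline}, and a general enriched version,
covering the present setting, is due to Lucyshyn-Wright and Parker
\cite{LWP}. Their paper and that of Bourke and Garner \cite{BG} are the
closest to this one. It is also classical that the equivalence follows from
the two adjunctions \emph{once one knows that they have the same image}; see
the introduction of \cite{LWP}.

It is in matching models with algebras that the work has usually been done.
In \cite{LR} this involves two applications of Beck's theorem, the
reflectivity of models, and a coend calculation comparing the given monad
with one on a presheaf category. Bourke and Garner also use Beck's theorem,
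and \cite{LWP} proves a characterization theorem for the categories of
models. The concise unenriched proof of Berger, Melli\`es, and Weber
\cite{BMW} rests on a nerve theorem, obtained from the monadicity of a
restriction functor between presheaf categories and the lifting of a strong
monad morphism. Other treatments pass through a third kind of structure:
monads in a bicategory of profunctors \cite{LW}, categories enriched in a
bicategory \cite{GP}, or relative monads \cite{Arkor,AM}.

Our contribution is to remove this part of the proof. We know of no earlier
source in which the two images are identified by comparing the inverted
arrows. Doing so requires one commutative square
(Proposition~\ref{prop:same}) and a few lines about ordinary adjunctions
(Lemma~\ref{lem:reflections}). We never consider a coequalizer of algebras,
a monad on a presheaf category, or a substitution product, and we never
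verify that a model satisfies the algebra laws. Monadicity and the nerve
theorem are consequences.

\subsection*{Outline of paper}

Section~\ref{sect:review} recalls some enriched category theory, and
Section~\ref{sect:axioms} sets out the hypotheses. Theories and their free
models are treated in Section~\ref{sect:theories}. The three steps above,
and the main theorem, are in Section~\ref{sect:main}. Nothing proved in
\cite{LR} is assumed.

\section{Background on enriched categories}\label{sect:review}

Let $\V$ be a complete and cocomplete symmetric monoidal closed category,
with unit $I$ and internal hom $[-,-]$. Categories denoted by script
letters, and the functors, monads, and transformations between them, are
enriched in $\V$. We call a category \emph{small} if it is equivalent to a
small one. We write $\{W,S\}$ and $W*S$ for limits and colimits weighted by
a presheaf $W$ on a small category, and $Y$ for any Yoneda embedding.

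We use only basic facts from \cite{Kelly}: limits and colimits of presheaves
are pointwise, every presheaf $P$ is the colimit $P*Y$, left adjoints
preserve colimits, and fully faithful functors reflect them. The Yoneda
lemma says that for $G:\M\to\V$ the end $[\M,\V](\M(M,-),G)$ exists and is
naturally isomorphic to $GM$, even if $\M$ is large. The representable
functors $\M\to\V$ therefore form a $\V$-category $\Rep(\M)$. By the
universal property of ends, a functor $\LL\to\Rep(\M)$ is the same as a
functor $\LL\otimes\M\to\V$ which is representable in its second variable.

Fix a class $\Phi$ of weights. Following \cite{KS}, a weight $W$ is
\emph{$\Phi$-flat} if $W$-colimits commute in $\V$ with $\Phi$-limits. A
functor is \emph{$\Phi$-accessible} if it preserves $\Phi$-flat colimits,
and an object $X$ of $\K$ is \emph{$\Phi$-presentable} if $\K(X,-)$ is
$\Phi$-accessible. The monads on $\K$ with $\Phi$-accessible underlying
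functor, and the monad morphisms between them, form an ordinary category
$\Mnd$.

We write $U^T:\K^T\to\K$ for the forgetful functor from the algebras for a
monad $T=(T,m,i)$, and $F^T$ for its left adjoint. The following is standard
\cite{Dubuc,Street}.

\begin{proposition}\label{prop:EM}
Let $U:\M\to\K$ have a left adjoint $F$, with unit $\eta$ and counit
$\varepsilon$. Functors $\M\to\K^T$ over $\K$ are in bijection with monad
morphisms $T\to UF$, naturally in $T$.
\end{proposition}

\begin{proof}
Such a functor is an action $\alpha:TU\to U$ of $T$ on $U$. The formulas
$$\tau=\alpha F\cdot T\eta,\qquad \alpha=U\varepsilon\cdot\tau U$$
give a bijection between transformations $\alpha:TU\to U$ and
$\tau:T\to UF$, natural in $T$. If $\tau$ is a monad morphism then $\alpha$
is an action, being the restriction along $\tau$ of the action
$U\varepsilon$. If $\alpha$ is an action then $\tau\cdot i=\eta$, and
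$$U\varepsilon F\cdot\tau UF\cdot T\tau
=\alpha F\cdot T\alpha F\cdot TT\eta
=\alpha F\cdot mUF\cdot TT\eta=\tau\cdot m.\qedhere$$
\end{proof}

\section{Standing assumptions}\label{sect:axioms}

The first assumption is Axiom~A of \cite{LR}.

\begin{axiom}\label{ax:A}
Every $\Phi$-continuous functor from a small $\Phi$-complete category to
$\V$ is $\Phi$-flat.
\end{axiom}

The second concerns the base category $\K$ and a small full subcategory
$J:\A\to\K$, whose objects we call \emph{arities}.

\begin{axiom}\label{ax:B}
$\K$ has $\Phi$-flat colimits; $\A$ has $\Phi$-colimits and $J$ preserves
them; every arity is $\Phi$-presentable; and every object of $\K$ is a
$\Phi$-flat colimit of arities.
\end{axiom}

\begin{example}\label{ex:LR}
In \cite{LR}, $\K$ is \emph{locally $\Phi$-presentable}: it is cocomplete,
and every object is a $\Phi$-flat colimit of objects from some small full
subcategory of $\Phi$-presentable objects. The arities there form the full
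subcategory $\K_\Phi$ of all $\Phi$-presentable objects. This is taken to be
small, as the definition of model in \cite{LR} uses $[\K_\Phi\op,\V]$. To
check Axiom~\ref{ax:B}, we need only see that $\K_\Phi$ is closed under
$\Phi$-colimits. This holds because $\K(W*S,-)\cong\{W,\K(S,-)\}$, and
$\Phi$-limits commute in $\V$ with $\Phi$-flat colimits.
\end{example}

Both axioms are assumed from now on. Write $N:\K\to[\A\op,\V]$ for the
functor $X\mapsto\K(J-,X)$.

\begin{proposition}\label{prop:N}
$N$ is $\Phi$-accessible and fully faithful, and its essential image
consists of the $\Phi$-continuous presheaves.
\end{proposition}

\begin{proof}
It is $\Phi$-accessible because the arities are $\Phi$-presentable. The map
$\K(X,X')\to[\A\op,\V](NX,NX')$ is invertible when $X$ is an arity, by
Yoneda. Both sides send $\Phi$-flat colimits in $X$ to limits, so it is
always invertible. Each $NX$ is $\Phi$-continuous since $J$ preserves
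$\Phi$-colimits. Conversely, a $\Phi$-continuous $P$ is $\Phi$-flat by
Axiom~\ref{ax:A}, so that $N(P*J)\cong P*NJ=P*Y\cong P$.
\end{proof}

\section{Theories and their models}\label{sect:theories}

The definitions are those of \cite{LR}, which follow \cite{NP}.

\begin{definition}
A Lawvere $\Phi$-theory is a $\Phi$-continuous functor $E:\A\op\to\LL$ which
is the identity on objects. A morphism of theories is a functor
$\LL\to\LL'$ under $\A\op$. These form an ordinary category $\Law$.
\end{definition}

We do not require $\LL$ to have all $\Phi$-limits. The condition on $E$ says
exactly that each $\LL(a,E-):\A\op\to\V$ is $\Phi$-continuous. The category
of \emph{models} of $\LL$ is the pullback
$$\xymatrix{
\Mod(\LL) \ar[r] \ar[d]_{U} & [\LL,\V] \ar[d]^{[E,\V]} \\
\K \ar[r]_-{N} & [\A\op,\V] }$$
so that a model is a pair $(X,M)$ with $ME=NX$.

The upper functor is fully faithful because $N$ is. Since $E$ is the
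identity on objects, any $M:\LL\to\V$ can be conjugated by the components of
an isomorphism $ME\cong NX$ to give a model. So by
Proposition~\ref{prop:N}, the upper functor is an equivalence onto the full
subcategory of those $M$ for which $ME$ is $\Phi$-continuous. This
subcategory contains the representables. It is also closed under $\Phi$-flat
colimits, since these are pointwise and commute with $\Phi$-limits.

\begin{proposition}\label{prop:free}
$U:\Mod(\LL)\to\K$ has a left adjoint $F$, and $UF$ is $\Phi$-accessible.
\end{proposition}

\begin{proof}
For $X\in\K$, form the colimit $NX*YE\op$ in $[\LL,\V]$, where $YE\op$ sends
an arity $a$ to $\LL(a,-)$. As $NX$ is $\Phi$-continuous, this is a
$\Phi$-flat colimit of representables, and so underlies a model $FX$.
Naturally in a model $(X',M)$, we have
$$[\LL,\V](NX*YE\op,M)\cong[\A\op,\V](NX,ME)
=[\A\op,\V](NX,NX')\cong\K(X,X').$$
Thus $F\dashv U$. The $\Phi$-flat colimits of models are pointwise, so they
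are preserved by $NU$, and hence by $U$. They are also preserved by the left
adjoint $F$.
\end{proof}

\section{The correspondence}\label{sect:main}

Let $\RR$ be the following ordinary category. An object is a functor
$U:\M\to\K$, with a chosen left adjoint $F$, unit $\eta$, and counit
$\varepsilon$, such that $UF$ is $\Phi$-accessible. An arrow from $U$ to
$U':\M'\to\K$ is a functor $Q:\M\to\M'$ with $U'Q=U$; it need not respect
the left adjoints. Taking algebras and taking models give functors
$$\xymatrix{ \Mnd\op \ar[r]^-{\Alg} & \RR & \Law\op \ar[l]_-{\Mod} }$$
the second by Proposition~\ref{prop:free}. (To keep the size of $\RR$ down,
one may restrict it to the objects in the images of these functors.)

\subsection{The reflection into monads}

\begin{proposition}\label{prop:m}
$\Alg$ is fully faithful, and has a left adjoint $\bm$ with $\bm(U)=UF$. For
$Q:U\to U'$, the monad morphism $\bm(Q):U'F'\to UF$ is $U'\sigma$, where
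$\sigma=\varepsilon'QF\cdot F'\eta:F'\to QF$.
\end{proposition}

\begin{proof}
The adjunction is Proposition~\ref{prop:EM}. Its counit at $T$ corresponds
to the identity functor of $\K^T$, and is $m\cdot Ti=1$; thus $\Alg$ is
fully faithful. The morphism $\bm(Q)$ corresponds to the composite of $Q$
with the unit $\M'\to\K^{U'F'}$, that is, to the action $U'\varepsilon'Q$.
It is therefore $U'\varepsilon'QF\cdot U'F'\eta$.
\end{proof}

\subsection{The reflection into theories}

For $U:\M\to\K$ in $\RR$ and an arity $a$, put $U_a=\K(a,U-):\M\to\V$. This
is represented by $Fa$, so $a\mapsto U_a$ is a functor $\A\op\to\Rep(\M)$.
Factorize it as an identity-on-objects $E:\A\op\to\bt(U)$ followed by a
fully faithful functor, so that
$$\bt(U)(a,b)=[\M,\V](U_a,U_b).$$
This is Lawvere's theory of natural operations on $U$. Writing $\pi_M$ for
the projection of this end onto $[U_aM,U_bM]$, the Yoneda lemma gives an
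isomorphism
\begin{equation}\label{eq:e}
e=[\eta_a,1]\cdot\pi_{Fa}\ :\ \bt(U)(a,b)\longrightarrow\K(b,UFa),
\end{equation}
natural in $b\in\A\op$. Thus $\bt(U)(a,E-)\cong NUFa$ is $\Phi$-continuous,
and $\bt(U)$ is a Lawvere $\Phi$-theory.

If $Q:U\to U'$ then $U'_aQ=U_a$, so restriction along $Q$ gives a morphism
of theories $\bt(Q):\bt(U')\to\bt(U)$, determined by
$\pi_M\cdot\bt(Q)=\pi'_{QM}$. This defines a functor $\bt:\RR\to\Law\op$.

\begin{proposition}\label{prop:t}
$\Mod$ is fully faithful, and has left adjoint $\bt$.
\end{proposition}

\begin{proof}
An arrow $U\to\Mod(\LL)$ of $\RR$ is a functor $\M\to[\LL,\V]$ whose
composite with $[E,\V]$ is $NU$. A morphism $\LL\to\bt(U)$ is a functor
$\LL\to\Rep(\M)$ whose composite with $E$ is $a\mapsto U_a$. Each of these
is the same as a functor $B:\LL\otimes\M\to\V$ with
$$B(E-,-)=\K(J-,U-).$$
Arrows into $U$ and morphisms into $\LL$ act on both descriptions by
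substitution in $B$, so the bijection is natural, and $\bt\dashv\Mod$.

The counit at $\LL$ is given by the functor $\LL\to\Rep(\Mod(\LL))$ which
sends $a$ to evaluation at $a$. Up to isomorphism, this is the composite of
the Yoneda embeddings $\LL\to\Mod(\LL)\op$ and
$\Mod(\LL)\op\to\Rep(\Mod(\LL))$, of which the first exists because the
representables underlie models. So the counit is fully faithful. Being the
identity on objects, it is invertible.
\end{proof}

\subsection{Comparing the reflections}

\begin{proposition}\label{prop:same}
An arrow $Q:U\to U'$ of $\RR$ is inverted by $\bm$ if and only if it is
inverted by $\bt$.
\end{proposition}

\begin{proof}
Put $\tau=\bm(Q)=U'\sigma$. For all arities $a$ and $b$, the square
$$\xymatrix@C+2em{
\bt(U')(a,b) \ar[r]^{\bt(Q)} \ar[d]_{e'}^{\cong} &
\bt(U)(a,b) \ar[d]^{e}_{\cong} \\
\K(b,U'F'a) \ar[r]_{\K(b,\tau_a)} & \K(b,UFa) }$$
commutes. Indeed $\eta_a=U'\sigma_a\cdot\eta'_a$, since $\tau$ preserves
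units; and so, by naturality of the projections $\pi'$ with respect to
$\sigma_a:F'a\to QFa$,
\begin{align*}
e\cdot\bt(Q)=[\eta_a,1]\cdot\pi'_{QFa}
&=[\eta'_a,1]\cdot[U'_a\sigma_a,1]\cdot\pi'_{QFa}\\
&=[\eta'_a,1]\cdot[1,U'_b\sigma_a]\cdot\pi'_{F'a}
=\K(b,\tau_a)\cdot e'.
\end{align*}
Thus $\bt(Q)$ is invertible if and only if $N\tau_a$, or equivalently
$\tau_a$, is invertible for every arity $a$. This is so if and only if
$\tau$ is invertible, since $U'F'$ and $UF$ preserve $\Phi$-flat colimits,
and every object of $\K$ is a $\Phi$-flat colimit of arities.
\end{proof}

The remaining step concerns ordinary categories. It is a form of the
observation of Gabriel and Zisman \cite{GZ} that a reflection is the
localization at the arrows it inverts.

\begin{lemma}\label{lem:reflections}
For $j=1,2$, let $R_j:\mathbf{D}_j\to\mathbf{C}$ be fully faithful, with
left adjoint $L_j$. If $L_1$ and $L_2$ invert the same arrows, then the
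units $R_1\to R_2L_2R_1$ and $R_2\to R_1L_1R_2$ are invertible, and $L_2R_1$
and $L_1R_2$ are mutually inverse equivalences.
\end{lemma}

\begin{proof}
Let $u:R_1D\to R_2L_2R_1D$ be the unit. It is inverted by $L_2$, and so also
by $L_1$. By adjointness, precomposition with $u$ is then a bijection on
arrows into any object in the image of $R_1$ or of $R_2$. Applied to the
domain of $u$, this gives $v$ with $vu=1$. Applied to the codomain of $u$,
it shows that $uvu=u$ implies $uv=1$. Thus $u$ is invertible, and
$L_1R_2L_2R_1\cong L_1R_1\cong1$. The rest follows by symmetry.
\end{proof}

Write $\thy(T)=\bt(\Alg(T))$ for the theory of a monad, and
$\mnd(\LL)=\bm(\Mod(\LL))$ for the monad of a theory.

\begin{theorem}[Lack--Rosick\'y]\label{thm:main}
Under Axioms~\ref{ax:A} and~\ref{ax:B}, and in particular when $\K$ is
locally $\Phi$-presentable and $\A=\K_\Phi$, the functors $\thy$ and $\mnd$
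are mutually inverse equivalences
$$\Mnd\simeq\Law.$$
There are isomorphisms of $\V$-categories over $\K$
$$\K^T\cong\Mod(\thy(T)),\qquad \Mod(\LL)\cong\K^{\mnd(\LL)},$$
natural in $T$ and in $\LL$. In particular, the models of any Lawvere
$\Phi$-theory are monadic over $\K$, by a $\Phi$-accessible monad.
\end{theorem}

\begin{proof}
By Propositions~\ref{prop:m}, \ref{prop:t}, and~\ref{prop:same}, the lemma
applies to $R_1=\Alg$ and $R_2=\Mod$. The two isomorphisms are the units.
\end{proof}

These are the same functors as in \cite{LR}. The monad $\mnd(\LL)$ is the
one induced by the free models. By Yoneda,
$\thy(T)(a,b)\cong\K^T(F^Tb,F^Ta)$, compatibly with composition and with
$E$; so $\thy(T)\op$ arises by factorizing $F^TJ$ as an identity-on-objects
functor followed by a fully faithful $H$. The square in
Proposition~\ref{prop:same} shows that a monad morphism acts by composition
with its components. Finally, the first isomorphism sends an algebra $A$ to
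the model $a\mapsto\K(a,U^TA)$, which is isomorphic to $\K^T(H-,A)$. This is
the nerve theorem for $T$.

\begin{remark}
Local $\Phi$-presentability is also expressed in \cite{LR} by saying that
$\K$ is the category of $\Phi$-continuous functors $\T\to\V$, for a small
$\Phi$-complete $\T$. Such a $\K$ is closed in $[\T,\V]$ under $\Phi$-flat
colimits, so the representables are $\Phi$-presentable. The embedding
$Y:\T\op\to\K$ preserves $\Phi$-colimits, and $X\cong X*Y$ is a $\Phi$-flat
colimit by Axiom~\ref{ax:A}. Thus Axiom~\ref{ax:B} holds with the
representables as arities, and the theorem applies directly.

To use all of $\K_\Phi$ as in Example~\ref{ex:LR}, we also need $\K$ to be
cocomplete. For completeness, here is the reason, in essence as in
\cite{LR}. It uses the assumption made there that $\Phi$ is locally small,
so that the closure $Z:\B\to[\T,\V]$ of the representables under
$\Phi$-colimits is small. Each object of $\B$ has a representable reflection
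into $\K$, since this property holds for representables and is stable under
$\Phi$-colimits. Now $\B$ contains the representables, so is dense
\cite[Theorem~5.13]{Kelly}. Hence any $P:\T\to\V$ is the colimit of $Z$
weighted by $[\T,\V](Z-,P)$, a weight which is $\Phi$-continuous and so
$\Phi$-flat. The colimit in $\K$ of the reflections, with the same weight,
is a reflection of $P$. Thus $\K$ is reflective in $[\T,\V]$, and so
cocomplete.
\end{remark}

\end{document}
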